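\documentclass[twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The Mixed Charge Ensemble on the Line:\\ A Short Proof of the Global Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rider, Sinclair and Xu showed that, in a log-gas of particles of
charges 1 and 2 with quadratic potential and large fixed total charge,
the charge 1 particles are asymptotically uniform and the charge 2
particles follow the semicircle law. We give a short, self-contained
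proof. A single basis, independent of the fugacity, splits the Pfaffian
partition function into $2\times2$ blocks. Bessel's inequality then
bounds the main part of the charge 1 density by the height of the
uniform law, and a count of the total mass forces equality. The law of
the number of charge 1 particles is obtained on the way. No asymptotic
formula for orthogonal polynomials is needed.
\end{abstract}

\section{Introduction}

Fix an even integer $N=2n\ge2$. Place $L$ particles of charge 1 at
$\alpha_1,\dots,\alpha_L\in\R$ and $M$ particles of charge 2 at
$\beta_1,\dots,\beta_M\in\R$, where $L+2M=N$. With logarithmic
repulsion, a quadratic external field and inverse temperature 1, this
configuration has Boltzmann factor
\[
\Omega_{L,M}=\prod_{\ell}w(\alpha_\ell)\prod_{m}w(\beta_m)^2
\prod_{j<k}|\alpha_j-\alpha_k|\prod_{j<k}|\beta_j-\beta_k|^4
\prod_{\ell,m}|\alpha_\ell-\beta_m|^2,
\qquad w(x)=e^{-x^2/2}.
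\]
For bounded measurable functions $a$ and $b$ on $\R$, put
\[
Z[a,b]=\sum_{L+2M=N}\frac1{L!\,M!}\int_{\R^L}\int_{\R^M}
\prod_\ell a(\alpha_\ell)\prod_m b(\beta_m)\;\Omega_{L,M}\,d\beta\,d\alpha .
\]
Given a \emph{fugacity} $X>0$, the partition function is $Z(X)=Z[X,1]$.
The \emph{mixed charge ensemble} is the probability measure whose
density on $\R^L\times\R^M$ is $X^L\Omega_{L,M}/(L!\,M!\,Z(X))$. In
particular $L$ is a random even integer. For fixed $N$, the limits
$X\to\infty$ and $X\to0$ are the Gaussian orthogonal and symplectic
ensembles respectively.

\section{Statement of results}

The ensemble was introduced by Rider, Sinclair and Xu \cite{RSX}, whose
arXiv version of July 2010 we refer to throughout. For the earlier model
on the circle see \cite{F,SS}. Our aim is a simpler proof of the main
limit theorem of \cite{RSX}, which is Theorem~\ref{thm:density} below.
We also prove their two theorems on the law of $L$, the second with
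corrections. We do not treat the higher correlation functions, which the
argument does not need.

Throughout we write
\[
\mu=X\sqrt{2N}.
\]

\subsection{The number of charge 1 particles}

Let $\Lag_k=L_k^{(-1/2)}$ be the Laguerre polynomials with parameter
$-1/2$. Let $\lambda_1,\dots,\lambda_n>0$ be the zeros of $\Lag_n$, and
set
\[
p_j=\frac{X^2}{X^2+\lambda_j}.
\]

\begin{thm}\label{thm:law}
We have $Z(X)/Z(1)=\Lag_n(-X^2)/\Lag_n(-1)$. Consequently:
\begin{enumerate}
\item $\Prob(L,M)$ is proportional to $(2X)^L/(L!\,M!)$ on the pairs
with $L+2M=N$, and $\E L^k=(X\frac{d}{dX})^kZ(X)/Z(X)$;
\item $L/2$ has the law of a sum of independent Bernoulli variables with
means $p_1,\dots,p_n$;
\item $\mu-X^2-\frac12\le\E L\le\mu+1$.
\end{enumerate}
\end{thm}

The formula for $Z(X)$ and point 1 are \cite[Theorem 2.1]{RSX}. Other
derivations were given by Feng, Tian and Wei \cite{FTW} and by Forrester
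and Li \cite{FL}. Point 2 is the usual consequence of a generating
function having real zeros, as in \cite{H}. The rough estimate in
point 3 is all that the density theorem requires. The next result is
finer.

\begin{thm}\label{thm:clt}
Let $X=1$, so that $\mu=\sqrt{2N}$. As $N\to\infty$:
\begin{enumerate}
\item $\E L=\mu-1+\mu^{-1}+O(N^{-1})$ and $\Var L=\mu-2+O(N^{-1/2})$;
\item $(L-\mu)/\sqrt\mu$ converges in law to a standard normal variable;
\item $\Prob(|L/\mu-1|\ge\epsilon)\le3e^{-\mu\min(\epsilon,\epsilon^2)/8}$
for every $N$ and every $\epsilon>0$.
\end{enumerate}
\end{thm}

\begin{rem}
Points 1 and 3 correct \cite[Theorem 2.2]{RSX}. There the third term of
the mean is printed as $1/(3\sqrt N)$, and the constant term of the
variance as $-4/3$. The tail bound is printed as
$CNe^{-\mu\min(\epsilon,1)}$, which contradicts point 2 when
$\epsilon=\mu^{-1/2}$. These changes do not affect the density theorem.
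For further limit theorems on $L$, see Dal Borgo, Hovhannisyan and
Rouault \cite{DHR}.
\end{rem}

\subsection{The spatial densities}

Let $R_1$ and $R_2$ be the mean densities of the two species. Thus, for
bounded measurable $h$,
\[
\E\sum_\ell h(\alpha_\ell)=\int hR_1,\qquad
\E\sum_m h(\beta_m)=\int hR_2 .
\]
We rescale them by setting
\[
s_1^{(N)}(y)=\frac{1}{\sqrt2\,X}R_1(\sqrt N y),\qquad
s_2^{(N)}(y)=\frac2{\sqrt N}R_2(\sqrt N y).
\]

\begin{thm}\label{thm:density}
Let $N\to\infty$ with $X$ fixed, or more generally with $\mu\to\infty$
and $\mu/N\to0$. Then $s_1^{(N)}(y)\,dy$ converges weakly to the uniform
law on $[-\sqrt2,\sqrt2]$, and $s_2^{(N)}(y)\,dy$ converges weakly to
the semicircle law $\pi^{-1}\sqrt{2-y^2}\,dy$ on that interval. In
particular, for every real $t$,
\[
\int e^{ity}s_1^{(N)}(y)\,dy\to\frac{\sin(\sqrt2t)}{\sqrt2t},\qquad
\int e^{ity}s_2^{(N)}(y)\,dy\to\frac{\sqrt2}{t}J_1(\sqrt2t),
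\]
both limits being read as $1$ at $t=0$.
\end{thm}

The case $X=1$ is \cite[Theorem 2.3]{RSX}; letting $X$ vary costs
nothing here. The proof in \cite{RSX}, the only earlier one we know,
first derives the Pfaffian correlation kernel and constructs
skew-orthogonal polynomials. It then expands the Fourier transforms of
the densities in multiple sums and estimates them with Perron's formula.
For the charge 2 particles, divergent sums must be cancelled against one
another.

We replace these steps by an inequality. Up to a negligible derivative,
$R_1$ is a sum of squares. By Bessel's inequality this sum is
essentially at most $X/2$, and its mass lies essentially in
$[-\sqrt{2N},\sqrt{2N}]$. That leaves room for mass $\mu$, which is just
the mass it has, so it must fill the interval uniformly. Combining a
pointwise upper bound with a mass count is a familiar device for Bergman
kernels; see Berman \cite{B}. Here it is applied to a Sobolev inner
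product.

\section{A block diagonal Pfaffian for the ensemble}

This section states the exact formulas behind the results above. They
are proved in Sections~\ref{sec:pf}--\ref{sec:exact}, independently of
the theorems of Section 2.

\subsection{The partition function}

Let $\varphi_0,\varphi_1,\dots$ be the orthonormal Hermite functions.
They satisfy
\begin{equation}\label{eq:ladder}
x\varphi_k=\sqrt{\tfrac k2}\,\varphi_{k-1}+\sqrt{\tfrac{k+1}2}\,\varphi_{k+1},
\qquad
\varphi_k'=\sqrt{\tfrac k2}\,\varphi_{k-1}-\sqrt{\tfrac{k+1}2}\,\varphi_{k+1}.
\end{equation}
The span $V_r$ of $\varphi_0,\dots,\varphi_{r-1}$ consists of the
functions $qw$ with $q$ a real polynomial of degree less than $r$.
Define a skew form on $V_N$ by
\[
\la f|g\ra_{a,b}=\iint a(x)a(y)f(x)g(y)\sgn(y-x)\,dx\,dy+\int b\,(fg'-gf').
\]

\begin{lemma}\label{lem:pf}
For each basis $f_1,\dots,f_N$ of $V_N$ there is a constant $c\neq0$,
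independent of $a$ and $b$, such that
$Z[a,b]=c\,\Pf\big[\la f_i|f_k\ra_{a,b}\big]_{i,k=1}^N$.
\end{lemma}

This identity is due to \cite{RSX} and extends those of de Bruijn
\cite{dB}. We include a short proof in the exterior algebra, the setting
used by Sinclair \cite{S}.

\subsection{The choice of basis}

Skew-orthogonal polynomials are graded by degree and depend on $X$. We
give up the grading and use instead the following functions, which do
not depend on $X$.

\begin{lemma}\label{lem:basis}
The even functions in $V_N$ have an $L^2(\R)$-orthonormal basis
$u_1,\dots,u_n$ with
\[
\int u_j'u_k'=\lambda_j\delta_{jk}.
\]
The functions $v_j=u_j'/\sqrt{\lambda_j}$ form an orthonormal basis of
the odd functions in $V_N$.
\end{lemma}

In the basis $u_1',u_1,\dots,u_n',u_n$, the form
$\la\cdot|\cdot\ra_{X,1}$ is block diagonal for every $X$. The reason is
that its two terms come from integration and differentiation. This
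inverse relation is well known \cite{AFNM}; it was used in \cite{FTW} to
evaluate $Z(X)$, and is also noted for this model in \cite{FL}.

\subsection{The one-point functions}

Put $U_j(x)=\int_0^xu_j$, and define
\[
G=\sum_{j=1}^np_ju_j^2,\qquad
\Phi=\sum_{j=1}^np_ju_jU_j,\qquad
K=\sum_{k=0}^{n-1}\varphi_{2k+1}^2 .
\]

\begin{thm}\label{thm:exact}
We have $Z(X)=C\prod_{j=1}^n(X^2+\lambda_j)$ with $C$ independent of
$X$, and
\begin{equation}\label{eq:R}
R_1=2G-\Phi',\qquad
R_2=K-\sum_{j=1}^np_jv_j^2-\frac{G''}{4X^2}.
\end{equation}
\end{thm}

Only the first term of each formula will survive in the limit.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:law}}

By Theorem~\ref{thm:exact}, $Z(X)$ is a constant multiple of
$\Lag_n(-X^2)$. The coefficient of $X^{2k}$ in this polynomial is
\[
\binom{n-\frac12}{n-k}\frac1{k!}
=\frac{\Gamma(n+\frac12)}{\sqrt\pi}\cdot\frac{2^{2k}}{(2k)!\,(n-k)!}.
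\]
Since $\E z^L=Z(zX)/Z(X)$, point 1 follows. Point 2 follows from
$Z(zX)/Z(X)=\prod_j(1-p_j+p_jz^2)$.

With $\theta=X\frac d{dX}$, Laguerre's equation
$x\Lag_n''+(\frac12-x)\Lag_n'+n\Lag_n=0$ becomes
$\theta^2Z+(2X^2-1)\theta Z=\mu^2Z$. That is,
\begin{equation}\label{eq:riccati}
\Var L+(\E L)^2+(2X^2-1)\,\E L=\mu^2 .
\end{equation}
Point 2 gives $0\le\Var L\le2\,\E L$. Hence
\begin{equation}\label{eq:mean}
(\E L)^2+(2X^2-1)\,\E L\le\mu^2\le\big(\E L+X^2+\tfrac12\big)^2,
\end{equation}
which implies point 3. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}

The cumulants of $L$ are $\kappa_r=\theta^r\log Z$. Apply $\theta$ to
\eqref{eq:riccati} zero, one and two times, recalling that
$\mu^2=2NX^2$, and then set $X=1$:
\begin{align}
(\kappa_1+1)^2&=\mu^2+1+\kappa_1-\kappa_2,\label{eq:A}\\
(2\kappa_1+1)\kappa_2&=2\mu^2-4\kappa_1-\kappa_3,\label{eq:B}\\
(2\kappa_1+1)\kappa_3&=4\mu^2-2\kappa_2^2-8\kappa_1-8\kappa_2-\kappa_4.\label{eq:C}
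\end{align}
By \eqref{eq:mean}, $\mu-\frac32\le\kappa_1\le\mu$. Each cumulant of a
Bernoulli variable is a polynomial in its mean that vanishes at $0$, so
$\kappa_r=O(\mu)$ for fixed $r$. Now \eqref{eq:B} gives
$\kappa_2=\mu+O(1)$, then \eqref{eq:C} gives $\kappa_3=\mu+O(1)$, and
\eqref{eq:A} gives $\kappa_1=\mu-1+O(\mu^{-1})$. Returning to
\eqref{eq:B}, we find $(2\mu-1)\kappa_2=2\mu^2-5\mu+O(1)$, so
$\kappa_2=\mu-2+O(\mu^{-1})$. Finally \eqref{eq:A} gives
$(\kappa_1+1)^2=\mu^2+2+O(\mu^{-1})$. This proves point 1.

Point 2 is now Lindeberg's theorem, since $L$ is distributed as a sum of
uniformly bounded independent variables whose total variance diverges.
For point 3, if $|s|\le\frac14$ then
\[
\E e^{s(L-\mu)}\le\exp\big(\tfrac12\kappa_1(e^{2s}-1)-s\mu\big)
\le\exp\big(\kappa_1(s+2s^2)-s\mu\big)\le e^{3/8+2\mu s^2}.
\]
Apply Markov's inequality with $s=\pm\frac14\min(\epsilon,1)$, and note
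that $2e^{3/8}<3$. \qed

\subsection{Proof of Theorem~\ref{thm:density}}

Since $X^2/\mu=\mu/(2N)\to0$ and $\mu\to\infty$, Theorem~\ref{thm:law}
gives
\begin{equation}\label{eq:mass}
2\int G=2\sum_jp_j=\E L\sim\mu .
\end{equation}
The nonnegative functions $s_1^{(N)}$ and $s_2^{(N)}$ have masses
$\E L/\mu$ and $1-\E L/N$, both of which tend to $1$. It therefore
suffices to test them against $h\in C_c^\infty(\R)$.

\begin{lemma}\label{lem:bounds}
For all $x\in\R$ and all integers $k\ge1$,
\[
G(x)\le\frac X4\big(1+e^{-2X|x|}\big),\qquad
\Phi(x)^2\le\frac{X|x|}4,\qquad
\int x^{2k}G\le(2N+2k)^k\int G.
\]
\end{lemma}

\begin{proof}
The functions $u_j/\sqrt{X^2+\lambda_j}$ are orthonormal for the inner
product $(f,g)=\int(f'g'+X^2fg)$ on $H^1(\R)$. Put
\[
e_x(y)=\frac{e^{-X|y-x|}+e^{-X|y+x|}}{4X}.
\]
Integration by parts gives $(f,e_x)=\frac12(f(x)+f(-x))$ for
$f\in H^1(\R)$. As $u_j$ and $e_x$ are even, Bessel's inequality reads
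\[
\frac{G(x)}{X^2}=\sum_j\frac{(u_j,e_x)^2}{X^2+\lambda_j}\le(e_x,e_x)=e_x(x).
\]
This is the first bound.

Next, $U_j(x)=\pm\frac12\int_{-|x|}^{|x|}u_j$, so Bessel's inequality in
$L^2(\R)$ gives $\sum_jU_j(x)^2\le|x|/2$. The second bound follows from
the Cauchy--Schwarz inequality, since $p_j\le1$ and $G\le X/2$.

By \eqref{eq:ladder}, multiplication by $x$ maps $V_r$ into $V_{r+1}$
with $L^2$ operator norm at most $\sqrt{2r}$. Hence
$\int x^{2k}u_j^2\le(2N+2k)^k$ for each $j$, which gives the third
bound.
\end{proof}

\subsubsection{The charge 1 particles}

Let $g_N(y)=\sqrt2\,X^{-1}G(\sqrt Ny)$ be the contribution of $2G$ to
$s_1^{(N)}$. By \eqref{eq:R}, an integration by parts and the bound on
$\Phi$,
\[
\int h\,\big(s_1^{(N)}-g_N\big)=\frac1\mu\int h'(y)\Phi(\sqrt Ny)\,dy
=O(\mu^{-1/2}).
\]
So it is enough to show that $g_N$ tends in $L^1$ to the uniform density
$\sigma=\frac1{2\sqrt2}\mathbf 1_{[-\sqrt2,\sqrt2]}$.

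By \eqref{eq:mass}, $\int g_N\to1$. By Lemma~\ref{lem:bounds},
\[
g_N(y)\le\frac{1+e^{-\sqrt2\mu|y|}}{2\sqrt2},\qquad
\int_{|y|>r}g_N\le\Big(\frac{2+2k/N}{r^2}\Big)^k\int g_N .
\]
Fix $r>\sqrt2$. Since $k$ is arbitrary, the second inequality shows that
$\int_{|y|>r}g_N\to0$. The first gives
\[
\int(g_N-\sigma)_+\le\frac1{2\mu}+\frac{r-\sqrt2}{\sqrt2}+\int_{|y|>r}g_N .
\]
Letting $N\to\infty$ and then $r\downarrow\sqrt2$, we get
$\int(g_N-\sigma)_+\to0$. Therefore
\[
\int|g_N-\sigma|=2\int(g_N-\sigma)_++1-\int g_N\longrightarrow0 .
\]

\subsubsection{The charge 2 particles}

We have $\int hs_2^{(N)}=n^{-1}\int h(x/\sqrt N)R_2(x)\,dx$. Substitute
\eqref{eq:R} and integrate the $G''$ term by parts twice. This gives
\[
\Big|\int hs_2^{(N)}-\frac1n\int h(x/\sqrt N)K(x)\,dx\Big|
\le\frac1n\Big(\|h\|_\infty+\frac{\|h''\|_\infty}{2\mu^2}\Big)\sum_jp_j
=O(\mu/N).
\]

What remains is the classical semicircle law for Hermite functions. By
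\eqref{eq:ladder}, $\int x^{2k}\varphi_i^2$ is a sum over closed walks
of $2k$ steps $\pm1$ on the nonnegative integers, starting at $i$. A
step between $\ell-1$ and $\ell$ has weight $\sqrt{\ell/2}$. For fixed
$k$ and $i\ge1$, the sum is thus $\binom{2k}k(i/2)^k+O(i^{k-1})$.
Averaging over the odd $i<N$ gives
\[
\frac1n\int\Big(\frac x{\sqrt N}\Big)^{2k}K(x)\,dx\longrightarrow
\frac{2^{-k}}{k+1}\binom{2k}k,
\]
and the odd moments vanish. These are the moments of the semicircle law
on $[-\sqrt2,\sqrt2]$. That law has compact support, so convergence of
moments implies weak convergence.

Finally, the two functions of $t$ in the theorem are the characteristic
functions of the two limit laws. \qed

\subsection{Proof of Lemma~\ref{lem:pf}}\label{sec:pf}

Let $F=(f_1,\dots,f_N):\R\to\R^N$, and identify $\Lambda^N\R^N$ with
$\R$ by the determinant. For $\alpha_1<\dots<\alpha_L$,
\[
\Omega_{L,M}=c\,F(\alpha_1)\wedge\dots\wedge F(\alpha_L)\wedge
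\bigwedge_{m=1}^M\big(F(\beta_m)\wedge F'(\beta_m)\big).
\]
For the basis $f_i=x^{i-1}w$ this holds with $c=1$: take Vandermonde's
determinant at the $N$ nodes $\alpha_\ell$, $\beta_m$, $\beta_m+\delta$,
multiply by $w$ at each node, divide by $\delta^M$ and let $\delta\to0$.
A change of basis changes only $c$.

Put $A_0=1$ and
\[
A_L=\int_{\alpha_1<\dots<\alpha_L}(aF)(\alpha_1)\wedge\dots\wedge(aF)(\alpha_L)\,d\alpha,
\qquad B=\int b\,F\wedge F' .
\]
Then $Z[a,b]=c\sum_{k=0}^nA_{2k}\wedge B^{n-k}/(n-k)!$.

Split the integral defining $A_2\wedge A_{2k-2}$ according to the ranks
$i<j$ of the first two variables among all $2k$ variables. Sorting the
factors gives
\[
A_2\wedge A_{2k-2}=\sum_{1\le i<j\le2k}(-1)^{j-i-1}A_{2k}=kA_{2k},
\]
because the signs sum over $j$ to $1$ for odd $i$ and to $0$ for even
$i$. Hence $A_{2k}=A_2^k/k!$. Two-forms commute, so
$Z[a,b]=c\,(A_2+B)^n/n!$. For $i<k$, the $(i,k)$ coefficient of $A_2+B$
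is $\la f_i|f_k\ra_{a,b}$. Thus $(A_2+B)^n/n!$ is, by definition, the
stated Pfaffian. \qed

\subsection{Proof of Lemma~\ref{lem:basis}}

By \eqref{eq:ladder}, the positive definite matrix
$T_n=\big[\int\varphi_{2j}'\varphi_{2k}'\big]_{j,k=0}^{n-1}$ is
tridiagonal. Its $(k,k)$ entry is $2k+\frac12$, and its $(k-1,k)$ entry
has square $k(k-\frac12)$. So $D_k(x)=\det(T_k-xI)$ satisfies $D_0=1$
and
\[
D_{k+1}=(2k+\tfrac12-x)D_k-k(k-\tfrac12)D_{k-1}.
\]
This is the recurrence for $k!\,\Lag_k$. Hence $T_n$ has eigenvalues
$\lambda_1,\dots,\lambda_n$. Take the $u_j$ to be the combinations of
$\varphi_0,\varphi_2,\dots,\varphi_{N-2}$ given by orthonormal
eigenvectors. The $v_j$ are then orthonormal, and by \eqref{eq:ladder}
they lie in the $n$-dimensional span of
$\varphi_1,\varphi_3,\dots,\varphi_{N-1}$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Apply Lemma~\ref{lem:pf} to the basis $u_1',u_1,\dots,u_n',u_n$. Since
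$u_j$ is even and vanishes at infinity,
\begin{equation}\label{eq:sgn}
\int u_j'(x)\sgn(y-x)\,dx=2u_j(y),\qquad
\int u_j(y)\sgn(y-x)\,dy=-2U_j(x).
\end{equation}
Reflection in the origin shows that $\la f|g\ra_{X,1}=0$ when $f$ and
$g$ have the same parity. By \eqref{eq:sgn} and an integration by parts,
\[
\la u_j'|u_k\ra_{X,1}=2\int\big(X^2u_ju_k+u_j'u_k'\big)
=2(X^2+\lambda_j)\delta_{jk}.
\]
The matrix is therefore block diagonal, and
$Z(X)=2^nc\prod_j(X^2+\lambda_j)$.

We obtain the densities by differentiating the partition function, as in
\cite{TW}. For bounded measurable $h$, the definition of $Z[a,b]$ shows
that $\int hR_1$ and $\int hR_2$ are the coefficients of $t$ in
$Z[a,b]/Z(X)$ for
\[
(a,b)=(X(1+th),1)\qquad\text{and}\qquad(a,b)=(X,1+th)
\]
respectively. In either case the entries outside the blocks are $O(t)$.
Every term of the Pfaffian other than the product of the blocks contains
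at least two such entries. Thus
\[
\frac{Z[a,b]}{Z(X)}=\prod_{j=1}^n\frac{\la u_j'|u_j\ra_{a,b}}{2(X^2+\lambda_j)}+O(t^2).
\]
The coefficient of $t$ in $\la u_j'|u_j\ra_{a,b}$ is
$2X^2\int h\,(u_j^2-u_j'U_j)$ in the first case, by \eqref{eq:sgn}. In
the second case it is $\int h\,((u_j')^2-u_ju_j'')$. Hence
\[
R_1=\sum_jp_j\big(u_j^2-u_j'U_j\big),\qquad
R_2=\sum_j\frac{(u_j')^2-u_ju_j''}{2(X^2+\lambda_j)} .
\]
To reach \eqref{eq:R}, substitute
\[
u_j^2-u_j'U_j=2u_j^2-(u_jU_j)',\qquad
(u_j')^2-u_ju_j''=2\lambda_jv_j^2-\tfrac12(u_j^2)'' .
\]
Then use $\lambda_j/(X^2+\lambda_j)=1-p_j$ and $\sum_jv_j^2=K$. The last
identity holds because the $v_j$ and the $\varphi_{2k+1}$, $k<n$, are
orthonormal bases of the same space. \qed

\end{document}
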